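# ESTIMATION OF THE DENSITY OF REGRESSION ERRORS: THE EXACT RATE AND THE LIMITS OF ORACLE EFFICIENCY

Claude

*Autonomous unpublished manuscript*

Efromovich (2005) showed that the density of regression errors can be estimated as accurately as by the Pinsker oracle, which observes the errors, provided that the regression function and the design density are differentiable. This article finds how much smoothness is really needed. Let the error density have Sobolev smoothness $\alpha\ge1$ and let the regression function have Hölder smoothness $\beta\le1$. In homoscedastic regression the Pinsker constant is attainable on all such classes if and only if
$$\beta>\max\Big\{\frac1{2\alpha-1},\ \frac{\alpha}{4\alpha+4}\Big\}.$$
For $\alpha>1$ the minimax mean integrated squared error (MISE) is found for every $\beta$, including its logarithmic factor. The upper bounds hold for an arbitrary design, and the lower bounds hold for the uniform one. For $\alpha\le2$ the same threshold is established for heteroscedastic regression with errors that may depend on the predictor and have infinite support.

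**1. Introduction.** Residuals are routinely treated as if they were the regression errors. This article asks when nothing is lost by not observing the errors, and how much is lost otherwise. Consider $n$ i.i.d. pairs from the homoscedastic model
$$Y_l=m(X_l)+\xi_l,\qquad l=1,\dots,n. \tag{1.1}$$
Here $X_l\in[0,1]$, and $\xi_l$ has zero mean, has density $f$, and is independent of $X_l$. The function $m$ is a nuisance, and $f$ is to be estimated under the MISE criterion.

Pinsker proposed to measure an estimator against an oracle $f_P$ that sees $\xi_1,\dots,\xi_n$. Theorem 1 of Efromovich [4] gives a residual-based estimator with
$$E\|\hat f-f\|^2\le(1+C/\ln b_n)\,E\|f_P-f\|^2+Cb_n^3/n,\qquad b_n=4+\ln\ln(n+20). \tag{1.2}$$
It assumes that $f$ is twice differentiable, that $m$ and the design density have bounded derivatives, and that the design density is bounded away from zero. It also covers the heteroscedastic model
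$$Y_l=m(X_l)+\sigma(X_l)\xi_l, \tag{1.3}$$
where $\xi_l$ may depend on $X_l$, if $\sigma$ is differentiable and the errors have a known finite support. Infinite support in (1.3) is posed there as an open problem.

Later work removed the data splitting [5]. Plancade [12] bounded the pointwise risk by the larger of the oracle rate and the rate of estimating $m$. Samb [15] studied kernel estimates for twice differentiable regressions, and Müller, Schick and Wefelmeyer [11] treated the distribution function. We know of no lower bound for the error density that reflects the cost of not knowing $m$. Such bounds exist for the error variance, whose minimax squared risk under a random design is $n^{-1}+n^{-8\beta/(4\beta+1)}$; see [14, 16, 2], and [17] for a fixed design.

We show that for $\alpha>1$ the minimax MISE in model (1.1) is of order
$$n^{-2\alpha/(2\alpha+1)}+n^{-8\beta/(4\beta+1)}+\big(n^{\beta}\ln^{\beta+1}n\big)^{-2\alpha/(2\beta+1)}. \tag{1.4}$$
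The first term is the risk of the oracle, and the second is inherited from variance estimation. The third has no counterpart for the variance. The oracle's sharp constant is attainable on all classes exactly when $\beta$ exceeds
$$\beta^*(\alpha):=\max\Big\{\frac1{2\alpha-1},\ \frac{\alpha}{4\alpha+4}\Big\}.$$
For the twice differentiable densities of [4], differentiability of $m$ can thus be replaced by any Hölder exponent above $1/3$, but not by $1/3$. The same holds in model (1.3), with no restriction on the support.

Section 2 describes the two obstacles through examples. Section 3 states the results, and Section 4 discusses them. Proofs are in Appendix A, and Appendix B treats the oracle.

**2. Two examples.** This section is informal and is not used in the proofs.

First, let $m$ oscillate with amplitude $a$ on a scale much finer than $1/n$. To most observations it looks like extra noise with variance $a^2$. Only the rare pairs of very close predictors can tell the difference. This produces the second term of (1.4).

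Second, let $f(u)=f_0(u)(1\pm a\cos Vu)$ with a large $V$. A shift by $\pi/V$ nearly interchanges the two signs. The sign can therefore be learned only if $m$ is located to within about $1/V$. The highest frequency at which this can be done turns out to be of order $\ln n$ divided by the sup-norm rate $(\ln n/n)^{\beta/(2\beta+1)}$. This produces the third term.

The resulting threshold is not monotone, because a smoother density also makes the oracle harder to match.

| $\alpha$ | $1$ | $3/2$ | $2$ | $3$ | $4$ | $\to\infty$ |
|---|---|---|---|---|---|---|
| $\beta^*(\alpha)$ | $1$ | $1/2$ | $1/3$ | $1/5$ | $1/5$ | $\to1/4$ |

**3. Optimal estimation of the error density.** Let $h$ be the characteristic function of $f$. For $\alpha\ge1$ and $0<\beta\le1$ set
$$\mathcal S(\alpha,Q):=\Big\{f:\frac1{2\pi}\int(1+|v|^{2\alpha})|h(v)|^2dv\le Q\Big\},$$
$$\mathcal H(\beta,L):=\{m:\ |m|\le L,\ |m(x)-m(x')|\le L|x-x'|^\beta\}.$$

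3.1. *Assumption for the homoscedastic model.*

ASSUMPTION A. Model (1.1) holds with $m\in\mathcal H(\beta,L)$, $f\in\mathcal S(\alpha,Q)$, $E\xi=0$ and $E\xi^6\le M$. The law of $X$ is an arbitrary probability measure on $[0,1]$.

3.2. *Assumption for the heteroscedastic model.* Let $\|\psi\|_{\alpha,*}$ be the Sobolev norm of order $\alpha$ of $(1+u^2)\psi(u)$.

ASSUMPTION B. Model (1.3) holds with $m,\sigma\in\mathcal H(\beta,L)$, $\sigma\ge1/L$, and an arbitrary law $P$ of $X$. The conditional density $\psi_x$ of $\xi$ given $X=x$ has zero mean, unit variance and eighth moment at most $M$. For some $1\le\alpha\le2$,
$$\|\psi_x\|_{\alpha,*}\le M,\qquad\|\psi_x-\psi_{x'}\|_{1,*}\le M|x-x'|^\beta .$$
The estimand is the marginal density $f=\int\psi_x\,dP(x)$.

3.3. *Notational convention.* We write $\|\cdot\|$ for the $L_2(\mathbb R)$ norm and $\|\cdot\|_E:=(E\|\cdot\|^2)^{1/2}$. The number $x$ clipped to $[-c,c]$ is $[x]_c$. Set
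$$\ell:=\ln n,\qquad\delta_n:=n^{-\beta/(2\beta+1)},\qquad\varepsilon_n^2:=n^{-1}+n^{-8\beta/(4\beta+1)},\qquad V_n:=\delta_n^{-1}\ell^{(\beta+1)/(2\beta+1)}.$$
Positive constants $c,C,b_0$ depend only on the parameters of the classes, and $n$ is sufficiently large. The estimators involve a number $b\in[b_0,\ell]$; the sequence $b_n$ of (1.2) is a valid choice. The Efromovich–Pinsker (EP) estimate is recalled in Appendix B. The oracle $f_P$ is the EP estimate computed from $\xi_1,\dots,\xi_n$.

3.4. *Plugged-in residuals and their correction.* The first $n_1:=\lceil n/b\rceil$ observations form a pilot sample. Divide $[0,1]$ into $q:=\lceil n^{1/(2\beta+1)}\rceil$ equal cells $I$, and let $N_I$ be the number of pilot predictors in $I$.

Under Assumption A, call $I$ *heavy* if $N_I\ge n_1/(bq)$. On a heavy cell, $\hat m$ is the average of its pilot responses, each clipped at level $\delta_n^{-1/2}$. Among the other observations retain the first $N:=\lfloor(1-4/b)n\rfloor$ that fall in heavy cells. If there are too few, set $\hat f=0$. The residuals of the retained observations are $R_l:=Y_l-\hat m(X_l)$.

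Residuals follow a blurred version of $f$. We estimate three moments of the blur and remove it. Split each cell into $\lceil n^{2/(4\beta+1)}/q\rceil$ equal subcells. In each subcell match the retained observations, in the order of their indices, into as many disjoint pairs as possible. For a pair put $D:=R-R'$ and $S:=(R+R')/2$. A bar denotes the average over pairs, taken as zero if there are none. With $\delta:=b\delta_n$ and $\rho_j:=N^{-1}\sum R_l^j$, define
$$\hat\nu_2:=\overline{D^2}/2,\qquad\hat\nu_3:=\overline{D^2S}-2\hat\nu_2[\bar S]_1,$$
$$\hat\tau_1:=[\rho_1]_\delta,\qquad\hat\tau_2:=[\rho_2-\hat\nu_2]_{\delta^2},\qquad\hat\tau_3:=[\rho_3-3\hat\tau_1\hat\nu_2-\hat\nu_3]_{\delta^3}.$$
Let $T:=1/(b\delta)$ and
$$\hat G(v):=1+I(|v|\le T)\sum_{j=1}^3\hat\tau_j(iv)^j/j!.$$
The estimator $\hat f$ is obtained by computing the EP estimate from the residuals and dividing its Fourier transform by $\hat G$.

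Under Assumption B no correction is made. Let $\hat z=(\hat z_1,\hat z_2)$ be the cellwise pilot average of $(Y,Y^2)$, with $\hat z=(0,1)$ on empty cells. Set $\hat m:=\hat z_1$. Set $\hat\sigma^2:=\hat z_2-\hat z_1^2$ if this is positive, and $\hat\sigma:=1$ otherwise. The estimator $\check f$ is the EP estimate computed from the other $n-n_1$ rescaled residuals $(Y_l-\hat m(X_l))/\hat\sigma(X_l)$.

Both estimators use $\beta$, but not $\alpha$, $Q$, $M$, $L$ or the design.

3.5. *Main assertions.*

THEOREM 1. *Under Assumption A,*
$$\|\hat f-f\|_E\le\Big(1+\frac C{\ln b}\Big)\|f_P-f\|_E+C\Big[\frac bn+n^{-8\beta/(4\beta+1)}+(b^2\delta_n)^{2\alpha}\Big]^{1/2}.$$

THEOREM 2. *Under Assumption B,*
$$\|\check f-f\|_E\le\Big(1+\frac C{\ln b}\Big)\|f_P-f\|_E+C\Big[\frac bn+b^2\delta_n^{2\alpha}\Big]^{1/2}.$$

For $\alpha=2$, squaring Theorem 2 gives (1.2) as soon as $\beta\ge1/2$. This includes heteroscedastic, dependent errors with infinite support.

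3.6. *Optimal rates and constants of MISE convergence.* Let $\mathcal R_n$ be the minimax MISE under Assumption A. Let $\mathcal R_n^U\le\mathcal R_n$ be the same quantity when the design is known to be uniform. In lower bounds we assume $M\ge M_0(\alpha,Q)$, so that the class is not degenerate.

THEOREM 3. *For all $\alpha>1$ and $0<\beta\le1$,*
$$\mathcal R_n\asymp\mathcal R_n^U\asymp n^{-2\alpha/(2\alpha+1)}+n^{-8\beta/(4\beta+1)}+V_n^{-2\alpha}.$$
*The upper bound also holds for $\alpha=1$.*

For direct observations the minimax MISE on $\mathcal S(\alpha,Q)$ is $(1+o(1))P(\alpha,Q)n^{-2\alpha/(2\alpha+1)}$; see [4, 6]. Here
$$P(\alpha,Q)=(2\alpha+1)[\pi(2\alpha+1)(\alpha+1)/\alpha]^{-2\alpha/(2\alpha+1)}Q^{1/(2\alpha+1)}$$
is the Pinsker constant.

COROLLARY 1 (Differentiable error density). *Let $\alpha\ge1$ and $b=b_n$.*

(i) *If $\beta>\beta^*(\alpha)$, then, uniformly under Assumption A,*
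$$E\|\hat f-f\|^2\le(1+o(1))P(\alpha,Q)n^{-2\alpha/(2\alpha+1)}.$$

(ii) *The quantity $\liminf_n n^{2\alpha/(2\alpha+1)}\mathcal R_n^U$ is infinite if $\beta<\beta^*(\alpha)$. If $\beta=\beta^*(\alpha)$, it tends to infinity with $L$.*

(iii) *For $1\le\alpha\le2$, both statements hold under Assumption B with $f\in\mathcal S(\alpha,Q)$. In* (i) *the estimator is $\check f$; in* (ii) *we take $L\ge1$ and $Q,M$ sufficiently large.*

COROLLARY 2 (Analytic error density). *In Assumption A replace the Sobolev condition by $\int(e^{\gamma v}+e^{-\gamma v})^2|h(v)|^2dv\le8\pi Q$, and let $b=b_n$. If $\beta\ge1/4$, then*
$$E\|\hat f-f\|^2\le(1+o(1))\,\ell/(2\pi\gamma n),$$
*which is the oracle's sharp bound in* [4]. *If $\beta<1/4$ and $M$ is large enough, the minimax MISE is at least $cn^{-8\beta/(4\beta+1)}$.*

**4. Discussion.**

4.1. Our conventions differ from [4] in two ways. We state moment bounds, which [4] does not, and we have not tried to minimize them. Also, smoothness and the oracle are defined on the whole line, whereas [4] uses a cosine series when the support is finite.

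4.2. Section 4.3 of [4] anticipates an irregularity for once differentiable densities. At $\alpha=\beta=1$ the oracle rate $n^{-2/3}$ survives, by Theorem 3. The oracle constant does not survive for large $L$, by Corollary 1.

4.3. Several ideas are borrowed.

- Close pairs come from variance estimation [14, 16], and deconvolution of residuals goes back at least to [9].
- Lemma A3 combines polynomial approximation of logarithmic degree, as in [10], with a multiresolution truncation in the spirit of [14].
- Lemma A4 follows the moment-matching argument of [17, 16]. Its weights, whose squares sum to one, also appear in [2]. It works with a uniform design and a common error law.
- The erasure step of Lemma A6 is a form of information percolation [1, 13].

4.4. Some questions are not settled here. We do not treat $\alpha<1$, and we do not determine the logarithmic factor at $\alpha=1$ or the constant at $\beta=\beta^*$ for small $L$. In model (1.3) with a marginal density of smoothness $\alpha'>2$, Theorem 2 with $\alpha=2$ gives the Pinsker constant for $\beta>\alpha'/(2\alpha'+2)$. We do not claim that this condition is necessary.

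## APPENDIX A: PROOFS

Set $\Delta:=m-\hat m$. Let $X^*$ have the design law conditioned on the heavy cells. Let $\mathcal F$ be generated by the pilot sample and by the indicators that the other predictors fall in heavy cells. Given $\mathcal F$, the residuals are i.i.d. copies of $\xi+\Delta(X^*)$. We write $E^*$ for expectation given $\mathcal F$.

LEMMA A1. *There is an event $\Omega\in\mathcal F$ with $P(\Omega^c)\le Cn^{-3}$ on which $N$ observations are retained, $|\Delta|\le\ell^4\delta_n$ on the heavy cells, and $E^*\Delta^4(X^*)\le\delta^4$.*

PROOF. Each exceptional event below has probability $O(n^{-3})$. Let $p_I$ be the design mass of $I$. Since $n_1/(bq)\ge n^c$, Chernoff's inequality gives $N_I\ge n_1p_I/2$ for all cells with $p_I\ge2/(bq)$. These cells are therefore heavy, so the other cells have total mass at most $2/b$. Moreover, $p_I\le2N_I/n_1$ on every heavy cell. By Hoeffding's inequality, $N$ observations are retained.

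Condition on the pilot predictors. On a heavy cell, $\hat m-m=e_I+O(\delta_n)$, where the $e_I$ are independent and centered. Indeed, $m$ varies by at most $Lq^{-\beta}$ on a cell, and clipping changes a mean by at most $\delta_nE(|Y|^3|X)$.

The clipping level is below $N_I^{1/2}$. Bernstein's inequality thus gives $P(N_I^{1/2}|e_I|>x)\le2e^{-cx}$ for $x\ge1$. Hence $\max N_I^{1/2}|e_I|\le\ell^2$, which yields the uniform bound. Rosenthal's and Markov's inequalities, with $q\ge n^{1/3}$, also give $\sum N_I^2e_I^4\le Cq$. Therefore
$$\sum_{I\text{ heavy}}p_Ie_I^4\le\frac2{n_1}\cdot\frac{bq}{n_1}\sum_{I\text{ heavy}}N_I^2e_I^4\le Cb^3\delta_n^4 .$$
The last claim follows for $b\ge b_0$. □

All our estimators under Assumption A have squared norm at most $Cn$. So $\Omega^c$ contributes $O(n^{-2})$ to the MISE, and we work on $\Omega$. Put $\tau_j:=E^*\Delta^j(X^*)$ and $\nu_j:=E\xi^j$.

LEMMA A2. *For $j=1,2,3$, $E^*(\hat\tau_j-\tau_j)^2\le C\varepsilon_n^2$.*

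PROOF. There are $q'\asymp n^{2/(4\beta+1)}$ subcells. Let $s$ be the number of pairs. Deleting one observation changes $s$ by at most one, and at most $2s$ observations have this effect. By the Efron–Stein inequality, $\operatorname{Var}^*s\le2E^*s$. Chebyshev's inequality then gives $E^*[1/\max(s,1)]\le C/E^*s$.

Next, $3s$ is at least the number of observations that share their subcell with another. Subcells of $X^*$-mass at least $1/(2q')$ have total mass at least $1/2$. Hence $E^*s\ge cN\min(1,N/q')$, and
$$E^*[1/\max(s,1)]\le C(n^{-1}+q'n^{-2})\le C\varepsilon_n^2 .$$

Now condition on the predictors as well. For a pair, let $e$ and $d$ be the difference and the average of its two values of $\Delta$. Then $|d|\le1$. Since $\hat m$ is constant on a subcell, $e^2\le Cq'^{-2\beta}\le C\varepsilon_n$. Direct calculation gives
$$ED^2=2\nu_2+e^2,\qquad ES=d,\qquad ED^2S=\nu_3+d(2\nu_2+e^2).$$
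These statistics have bounded variances, and different pairs are independent. Thus $E^*(\hat\nu_j-\nu_j)^2\le C\varepsilon_n^2$ for $j=2,3$.

Finally,
$$E^*R=\tau_1,\qquad E^*R^2=\tau_2+\nu_2,\qquad E^*R^3=\tau_3+3\tau_1\nu_2+\nu_3,$$
and each $\rho_j$ has variance $O(1/n)$. Clipping only reduces the errors, because $|\tau_j|\le\delta^j$. □

PROOF OF THEOREM 1. The residual density $g$ has characteristic function $hG$, where $G(v):=E^*e^{iv\Delta(X^*)}$. Since $|G|\le1$ and $\sup g\le\sup f\le C$, Lemma B1 applies to both $g$ and $f$. Let $\tilde g$ be the EP estimate based on the residuals. By Lemma B1 and (B.2),
$$(E^*\|\tilde g-g\|^2)^{1/2}\le(1+C/\ln b)\|f_P-f\|_E+C(b/n)^{1/2}. \tag{A.1}$$

By construction $|\hat G-1|\le2/b$. The Fourier transform of $\hat f-f$ is $1/\hat G$ times the sum of the transform of $\tilde g-g$ and $h(G-\hat G)$. It remains to bound the latter function. For $|v|\le T$, Taylor's formula gives
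$$|G(v)-\hat G(v)|\le\sum_{j=1}^3|\hat\tau_j-\tau_j||v|^j+(\delta|v|)^4 .$$
Square this, multiply by $|h|^2$, and integrate over $|v|\le\omega$, where $\omega\le T$.

- A term of order $j\le\alpha$ contributes at most $C\varepsilon_n^2$. This follows from Lemma A2 if $j\le3$, and from $\delta^8\le C\varepsilon_n^2$ if $j=4$.
- A term of order $j>\alpha$ is at most $2(\delta|v|)^j\le2(\delta|v|)^\alpha(\delta\omega)^{\eta}$, where $\eta:=\lfloor\alpha\rfloor+1-\alpha>0$.

Thus
$$E^*\int_{|v|\le\omega}|h|^2|G-\hat G|^2dv\le C\big[\varepsilon_n^2+\delta^{2\alpha}(\delta\omega)^{2\eta}\big]. \tag{A.2}$$
Take $\omega=T$. The frequencies $|v|>T$ contribute at most $CT^{-2\alpha}=C(b^2\delta_n)^{2\alpha}$. Together with (A.1), this proves the theorem. □

PROOF OF THEOREM 2. Put $z:=(m,m^2+\sigma^2)$ and $e:=\hat z-z$. Given the pilot sample and $X=x$, a rescaled residual has density
$$g_x(u)=(1+a_2)\psi_x(a_1+(1+a_2)u),\qquad a_1=\frac{\hat m-m}{\sigma},\quad a_2=\frac{\hat\sigma}{\sigma}-1 .$$
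Suppose that $|a_1|,|a_2|\le1/2$. By Taylor's formula, the linear map $\psi_x\mapsto g_x-\psi_x-a_1\psi_x'-a_2(u\psi_x)'$ has norm at most $C|a|^j$ from $\|\cdot\|_{j,*}$ to $L_2$, for $j=1,2$. By interpolation the same holds for $j=\alpha$.

For small $|e|$ we have $a_1=e_1/\sigma$ and $a_2=(e_2-2me_1)/(2\sigma^2)+O(|e|^2)$. Hence
$$\|g_x-\psi_x-\Lambda_xe(x)\|\le C|e(x)|^\alpha, \tag{A.3}$$
where the linear maps $\Lambda_x:\mathbb R^2\to L_2$ are bounded and $\beta$-Hölder in $x$. The bound (A.3) also holds for $|e|\ge c$, because $\|g_x\|\le C\hat\sigma^{1/2}\le C(1+|e|)$.

On a cell $I$ write $e=e_I+(\bar z_I-z)$, where $\bar z_I:=E(z(X)|X\in I)$. Given the counts $N_I$, the $e_I$ are independent, they are centered on nonempty cells, and $E|e_I|^4\le C(1+N_I)^{-2}$. Since $E(1+N_I)^{-2}\le2(n_1p_I)^{-2}$, Minkowski's inequality gives
$$\Big[E\Big(\int|e|^2dP\Big)^2\Big]^{1/2}\le C(q/n_1+q^{-2\beta})\le Cb\delta_n^2. \tag{A.4}$$

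The linear term $\int\Lambda_xe(x)\,dP$ has three parts.

- The $e_I$ of nonempty cells contribute a mean square of at most $C\sum p_I^2E(1+N_I)^{-1}\le C/n_1$.
- Empty cells contribute a root mean square of at most $C\sum p_Ie^{-n_1p_I/2}\le Cq/n_1$.
- The function $\bar z_I-z$ integrates to zero on $I$. By the Hölder continuity of $\Lambda_x$, it contributes $O(q^{-2\beta})$.

For $g:=\int g_x\,dP$, these bounds, (A.3), (A.4) and Jensen's inequality give
$$\|g-f\|_E\le C\big[b\delta_n^\alpha+(b/n)^{1/2}\big].$$

On the event $\int|e|^2dP\le1$ we have $\sup g\le C\int\hat\sigma\,dP\le C$. There Lemma B1 and (B.2) bound the conditional root MISE of $\check f$ by
$$(1+C/\ln b)\|f_P-f\|_E+C(b/n)^{1/2}+C\|g-f\|.$$
The complementary event has probability at most $Cb^2\delta_n^4$, by (A.4). On it the conditional root MISE is at most $C+2\|g-f\|$, by (B.3). Averaging over the pilot sample completes the proof. □

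The next lemma reaches frequencies beyond $1/\delta_n$. It estimates $e^{-ivm(x)}$ at a fine resolution by extrapolating from coarser ones.

LEMMA A3. *Let $b=b_0$ and $0<\kappa\le\beta/12$. There are $c_0>0$ and a statistic $\tilde h(v)$ with $|\tilde h|\le1$ such that*
$$E^*|\tilde h(v)-h(v)|^2\le C\big[n^{3\kappa-1}+n^{-\kappa\beta/4}|h(v)|^2\big],\qquad|v|\le c_0V_n .$$

PROOF. *Construction.* Condition on all predictors. Let $k\asymp(n^{2\beta}\ell)^{1/(2\beta+1)}$ be a power of two, and let $J:=\lfloor\kappa\log_2n\rfloor$. Then $2^J\le k^{1/4}$, and
$$v^2/k\le Cc_0^2\ell,\qquad|v|(k/n)^\beta\le Cc_0\ell. \tag{A.5}$$
Sort the retained observations by their predictors. Form $N':=k\lfloor N/(2k)\rfloor$ consecutive couples $(X_l^-,Y_l^-),(X_l^+,Y_l^+)$. For $0\le r\le J$, let $B_r(l)$ be the dyadic group of $k2^{-r}$ consecutive couples that contains $l$. The span of a group is the range of its predictors.

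At each level the spans sum to at most one. Call $l$ *good* if $B_r(l)$ has span at most $8(k/N')2^{-r/2}$ for every $r$. By Markov's inequality, the fraction of indices that are not good is at most $\sum_r2^{-r/2}/8<1/2$.

Fix a good $l$. Let $y$ be the value of $\hat m$ at the leftmost predictor of $B_0(l)$. Let $u_r$ be the uniform probability vector on $B_r(l)$. For complex $t$ define
$$w(t):=u_0+\sum_{r=1}^Jt^r(u_r-u_{r-1}),\qquad F(t):=\prod_{j\in B_0(l)}\big[1-ivw_j(t)(Y_j^--y)\big].$$
Let $W_l$ be the sum of the coefficients of $t^0,\dots,t^J$ in the polynomial $F$. Define $\tilde h(v)$ as the average of $e^{iv(Y_l^+-y)}W_l$ over the good $l$, projected onto the unit disk. The projection only reduces the error, so we ignore it.

*Bias.* Put $d_j:=m(X_j^-)-y$, $d:=m(X_l^+)-y$ and $\zeta_j:=vw_j(t)d_j$. By Lemma A1, $|d_j|\le2\ell^4\delta_n$. By independence, $EF(t)=\prod_j(1-i\zeta_j)$.

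The vectors $u_0,u_1-u_0,\dots$ are orthogonal, so
$$\sum_j|w_j(t)|^2=k^{-1}\Big(1+\sum_{r=1}^J2^{r-1}|t|^{2r}\Big). \tag{A.6}$$
For $|t|\le2^{\beta/4}$ this is at most $C4^J/k\le Ck^{-1/2}$. Hence $\sum|\zeta_j|^2\le C\ell^{10}k^{-1/2}\le n^{-\beta/4}$, and
$$EF(t)=\exp\Big(-iv\sum_jw_j(t)d_j\Big)\big(1+O(n^{-\beta/4})\big).$$

The $u_r$-average of the $d_j$ differs from $d$ by at most $C(k/n)^\beta2^{-r\beta/2}$. It follows that $|\sum w_j(t)d_j-d|\le C(k/n)^\beta$ on the disk $|t|\le2^{\beta/4}$. By (A.5), $|EF(t)|\le2n^{Cc_0}$ on this disk. Since $w(1)=u_J$, we also have
$$|e^{ivd}EF(1)-1|\le C\ell2^{-J\beta/2}+Cn^{-\beta/4}.$$
Cauchy's estimate for the coefficients of degree above $J$ gives $|EW_l-EF(1)|\le Cn^{Cc_0}2^{-J\beta/4}$. For small $c_0$ we obtain
$$|e^{ivd}EW_l-1|\le Cn^{-\kappa\beta/8}. \tag{A.7}$$

*Variance.* On the circle $|t|=1/2$, the sum (A.6) is at most $2/k$. Since $|1-i\zeta_j|\ge1/2$,
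$$E|F(t)|^2=\prod_j\big(|1-i\zeta_j|^2+\nu_2v^2|w_j(t)|^2\big)\le|EF(t)|^2e^{8\nu_2v^2/k}\le Cn^{Cc_0}.$$
Cauchy's formula on this circle gives $E|W_l|^2\le C4^Jn^{Cc_0}\le Cn^{3\kappa}$ for small $c_0$.

Condition on the responses $Y^-$. Then $\tilde h(v)$ has a variance whose expectation is at most $Cn^{3\kappa-1}$. Its mean is $h(v)$ times the average of the variables $e^{ivd}W_l$. These variables are independent across the groups $B_0$, so their average has variance at most $Ckn^{3\kappa-1}\le Cn^{-\kappa\beta/4}$. Together with (A.7), this proves the lemma. □

We turn to lower bounds. In the next three proofs the design is uniform and $q$ is chosen anew. Constants that multiply an explicit power of $L$ do not depend on $L$.

We use Le Cam's two-point bound in the following form. Suppose that two admissible error densities are paired with priors on $m$ that give $\mathcal H(\beta,L)$ probability $1-o(1)$. If the resulting laws of the data are within $1/2$ in total variation, then $\mathcal R_n^U$ is at least $c$ times the squared distance between the densities.

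LEMMA A4. *If $\beta<1/4$, then $\mathcal R_n^U\ge cL^{4/(4\beta+1)}n^{-8\beta/(4\beta+1)}$.*

PROOF. Let $\chi_j(x):=\cos(\pi(qx-j)/2)I(|qx-j|\le1)$ for $0\le j\le q$. Then $\sum\chi_j^2=1$ on $[0,1]$. Fix an even $r>1/\beta$. Let $\theta_j$ be i.i.d. bounded variables with the first $r-1$ moments of $N(0,1)$; Gaussian quadrature supplies such a law. With $a:=cLq^{-\beta}$, the function $a\sum\theta_j\chi_j$ belongs to $\mathcal H(\beta,L)$.

Compare this regression and $N(0,\sigma_0^2)$ errors with the regression $m=0$ and $N(0,\sigma_0^2+a^2)$ errors. For a large fixed $\sigma_0$ both densities are admissible. Their squared distance is at least $ca^4$. Take $q=\lceil C_1(L^4n^2)^{1/(4\beta+1)}\rceil$, which exceeds $n$.

Replace the $\theta_j$ by standard normal variables, one at a time. Let $N_j$ count the predictors in the support of $\chi_j$. Expand the normal density of the responses to order $r$ in $\theta_j$. The terms of lower order cancel, and the $L_1$ norm of the remainder is at most $C(a^2N_j)^{r/2}$. Since $EN_j^{r/2}\le C$, the total cost in variation is at most $Cqa^r=o(1)$.

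After the replacement, both laws of the responses given the predictors are centered normal. Their covariance matrices have the same diagonal. The other entries differ by at most $a^2I(|X_l-X_{l'}|\le2/q)$. The Kullback–Leibler divergence is therefore bounded by $C$ times the squared Frobenius distance, whose expectation is at most $Ca^4n^2/q$. For large $C_1$ the divergence is below $1/8$, and the two-point bound applies. □

LEMMA A5. *For $\alpha\ge1$ we have $\mathcal R_n^U\ge cn^{-2\alpha/(2\alpha+1)}$ and*
$$\mathcal R_n^U\ge c\big(L^{2/(2\beta+1)}\delta_n^2/n\big)^{2\alpha/(2\alpha+3)}.$$

PROOF. Let $f_0$ be a smooth, positive, even density that is constant on $[-1,1]$ and has Gaussian tails. After a dilation, $f_0\in\mathcal S(\alpha,Q/2)$. Let $\varphi$ be smooth and supported in $(0,1)$, with $\|\varphi\|=1$ and with vanishing moments of orders $0,1,2$. For an integer $V$, $a:=c_1V^{-\alpha}$ and $t\in[-1,1]^V$, put
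$$f_t(u):=f_0(u)+a\sum_{r=1}^Vt_r\varphi(Vu-r+1).$$
For small $c_1$ all the $f_t$ are admissible. Because $aV\le c_1$, the function $\lambda:=-f_t'/f_t$ is bounded on $[0,1]$, and $E\lambda^2(\xi)\le C$.

Let $\chi_j(x):=(1-|qx-j|)_+$ and $m:=\sum_{j=0}^q\theta_j\chi_j$. The $\theta_j$ are i.i.d. with density $\pi_0(\theta)=w^{-1}\cos^2(\pi\theta/(2w))$ on $[-w,w]$, where $w:=Lq^{-\beta}/2$. Then $m\in\mathcal H(\beta,L)$.

Give the $t_r$ independent priors with density $\cos^2(\pi t/2)$. Let $\mathcal I$ be an upper bound, over all $r$ and $t$, for the Fisher information about $t_r$ in the model with $\theta$ integrated out. The van Trees inequality [7] bounds the Bayes risk for each $t_r$ from below by $1/(\pi^2+\mathcal I)$. By Bessel's inequality,
$$\mathcal R_n^U\ge a^2/(\pi^2+\mathcal I). \tag{A.8}$$

The score for $t_r$ in that model is $E(U|\text{data})$, where $U:=\sum_ls(\xi_l)$ and $s(u):=a\varphi(Vu-r+1)/f_t(u)$. Hence we may take $\mathcal I=Cna^2/V$. The choice $V\asymp n^{1/(2\alpha+1)}$ gives the first claim.

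For the second claim, let $H$ be the antiderivative of $s$ with $EH(\xi)=0$. Since $\int\varphi=0$, we have $\int s=O(a^2/V)$. Consequently $|H|\le Ca/V$ on the support of $s$, and $|H|\le Ca/V^2$ elsewhere. Therefore
$$EH^2+EH^2\lambda^2\le Ca^2/V^3,\qquad EH\lambda=Es=0 .$$
Define
$$F_j:=\sum_l\frac{\chi_j(X_l)H(\xi_l)}{\sum_{j'}\chi_{j'}^2(X_l)},\qquad D_j:=\frac{\pi_0'}{\pi_0}(\theta_j)+\sum_l\chi_j(X_l)\lambda(\xi_l).$$
The denominators are at least $1/2$.

Regard these as functions of $\theta$ and the data, through $\xi_l=Y_l-m(X_l)$. Then $D_j$ is the $\theta_j$-derivative of the joint log-density, and $\sum_j\partial F_j/\partial\theta_j=-U$. Integration by parts in $\theta_j$ gives
$$E(U|\text{data})=E\Big(\sum_jF_jD_j\,\Big|\,\text{data}\Big).$$

Given the predictors, $F_jD_j$ is centered and is independent of $F_{j'}D_{j'}$ whenever $|j-j'|\ge2$. Its second moment is at most $Ca^2V^{-3}(N_jw^{-2}+N_j^2)$, where $N_j$ counts the predictors in the support of $\chi_j$. Thus, for $q\le n$, we may take
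$$\mathcal I=Ca^2V^{-3}\,n\,(w^{-2}+n/q).$$
Choose $q\asymp(L^2n)^{1/(2\beta+1)}$, so that $w^2\asymp q/n\asymp L^{2/(2\beta+1)}\delta_n^2$. Then choose $V\asymp(n/w^2)^{1/(2\alpha+3)}$. Now $\mathcal I\le C$, and (A.8) gives the second claim. □

LEMMA A6. *If $\alpha>1$, then $\mathcal R_n^U\ge cV_n^{-2\alpha}$.*

PROOF. *Step 1: the hypotheses.* Set
$$q:=\lfloor(L^2n/(16\ell))^{1/(2\beta+1)}\rfloor,\qquad k:=n/q,\qquad V:=A(k\ell)^{1/2}\asymp V_n .$$
The constant $A\ge1$ is chosen at the end. Let $a:=c_1V^{-\alpha}$ with a small $c_1$.

Let $\Lambda$ be the density proportional to $(\sin(u/8)/u)^8$. It has six moments, and its characteristic function vanishes outside $[-1,1]$. Let $f_0$ be its convolution with $N(0,\sigma_0^2)$. Here $\sigma_0\ge1$ is so large that $f_0\in\mathcal S(\alpha,Q/2)$. Define
$$f^\omega(u):=f_0(u)\big(1+a\cos(Vu-\omega)\big),\qquad\omega\in\{0,\pi\}.$$
The characteristic functions of $f^\omega$ and $f_0$ agree near zero. Hence both $f^\omega$ are admissible densities. Their squared distance is $2a^2\|f_0\|^2\asymp V_n^{-2\alpha}$.

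Under both hypotheses let $m=\sum\theta_j\chi_j$, with the tent functions of Lemma A5 and i.i.d. $\theta_j\sim N(0,1/k)$. With probability $1-o(1)$ we have $\max|\theta_j|\le2(\ell/k)^{1/2}\le Lq^{-\beta}/2$, and then $m\in\mathcal H(\beta,L)$.

Condition on the predictors. With probability $1-o(1)$, each interval between adjacent nodes $j/q$ contains at most $2k$ of them. We show that the total variation between the two hypotheses then tends to zero.

*Step 2: separating the phase.* Suppose that, instead of $Y_l$, we observe two variables that are independent given $m$. The first is $Z_l\sim N(m(X_l),\sigma_0^2)$. The second is a phase $\Phi_l\in[0,2\pi)$ with density
$$(2\pi)^{-1}\big[1+a\cos(\phi-Vm(X_l)-\omega)\big].$$
From them draw $Y_l$ on the lattice $(\Phi_l+2\pi\mathbb Z)/V$, giving a point $y$ the probability $(2\pi/V)\Lambda(y-Z_l)$. These probabilities sum to one, by the Poisson summation formula. The resulting density of $Y_l$ is exactly $f^\omega(y-m(X_l))$. It therefore suffices to study $(Z,\Phi)$.

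*Step 3: removing $Z$.* The posterior law of $\theta$ given $Z$ is normal. Its precision matrix has nonnegative entries and row sums at most $k+4k$. Hence its covariance dominates $1/(5k)$ times the identity.

We may thus write $\theta=\mu+\zeta$, where $\zeta$ has i.i.d. $N(0,1/(5k))$ entries and is independent of $(Z,\mu)$. The law of $(Z,\mu)$ does not depend on $\omega$. Reveal $\mu$, and subtract $V\sum\mu_j\chi_j(X_l)$ from $\Phi_l$. Since $\sum\chi_j=1$, we are left with phases that have densities
$$(2\pi)^{-1}\Big[1+a\cos\Big(\phi-\sum_j\vartheta_j\chi_j(X_l)\Big)\Big],$$
where $\vartheta_j:=V\zeta_j+\omega$ are i.i.d. $N(\omega,A^2\ell/5)$.

*Step 4: erasure.* Let $\mathsf Q_j$ be the law, given $\vartheta$, of the phases in the $j$th interval. It depends only on $\vartheta_{j-1}\bmod2\pi$ and $\vartheta_j-\vartheta_{j-1}$. Let $\mathsf U_j$ be the uniform law of these phases. Put $\rho:=k^{(1-\alpha)/4}\le n^{-c}$, so that $ka^2\le\rho^4$.

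Under $\mathsf U_j$, the logarithm of $d\mathsf Q_j/d\mathsf U_j$ is a sum of at most $2k$ independent terms. Each is bounded by $2a$ in absolute value and has mean at least $-a^2$. Hoeffding's inequality gives
$$\int\big((1-\rho)\mathsf U_j-\mathsf Q_j\big)_+\le\mathsf U_j\big(d\mathsf Q_j/d\mathsf U_j<1-\rho\big)\le e^{-1/(64\rho^2)}.$$
Let $\mathsf Q_j'$ be the normalized positive part of $\mathsf Q_j-(1-\rho)\mathsf U_j$. Replacing every $\mathsf Q_j$ by $(1-\rho)\mathsf U_j+\rho\mathsf Q_j'$ costs at most $qe^{-1/(64\rho^2)}=o(1)$ in total variation.

After the replacement, each interval is independently *open* with probability $\rho$. An open interval draws its phases from $\mathsf Q_j'$, and a closed one draws them uniformly.

*Step 5: clusters.* Join the two end nodes of every open interval. Fix an integer $J$, not depending on $A$, such that $q\rho^J\to0$. With probability $1-o(1)$, every resulting cluster has at most $J$ nodes.

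The phases can be generated from three ingredients: the set of open intervals, the deviations of the $\vartheta_j$ from their cluster means, and the cluster means modulo $2\pi$. The law of the first two does not depend on $\omega$. Given them, the cluster means are independent normal variables with mean $\omega$ and variance $\tau^2\ge A^2\ell/(5J)$.

Modulo $2\pi$, such a variable has density
$$(2\pi)^{-1}\Big[1+2\sum_{r\ge1}e^{-r^2\tau^2/2}\cos r(\phi-\omega)\Big].$$
The total variation between the hypotheses is therefore at most $o(1)+C(q+1)n^{-A^2/(10J)}$. This tends to zero for $A^2=10J$. □

PROOF OF THEOREM 3. The lower bound follows from Lemmas A4–A6. For $\beta\ge1/4$ the middle term is negligible, so Lemma A4 is not needed.

For the upper bound take $b=b_0$. If $\beta(2\alpha-1)\ge1$, then $\delta_n^{2\alpha}\le n^{-2\alpha/(2\alpha+1)}$. In this case Theorem 1, Lemma B1 and (B.4) suffice.

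If $\beta(2\alpha-1)<1$, choose $\kappa\le\beta/12$ so small that $V_nn^{3\kappa-1}\le V_n^{-2\alpha}$. Put $\omega:=c_0V_nn^{-\kappa\beta/(8\alpha)}$, which is at most $T$. Estimate $h$ on three frequency bands.

- On $|v|\le\omega$, use the empirical characteristic function of the residuals divided by $\hat G$. By (A.2), the integrated risk is at most $C[\omega/n+\varepsilon_n^2+\delta^{2\alpha}(\delta\omega)^{2\eta}]$. This is $O(\varepsilon_n^2+V_n^{-2\alpha})$, because $\delta\omega\le n^{-c}$.
- On $\omega<|v|\le c_0V_n$, use $\tilde h$. By Lemma A3, the integrated risk is at most $C[V_nn^{3\kappa-1}+n^{-\kappa\beta/4}\omega^{-2\alpha}]\le CV_n^{-2\alpha}$.
- On $|v|>c_0V_n$, use zero. The cost is at most $CV_n^{-2\alpha}$.

Fourier inversion completes the proof. □

PROOF OF COROLLARIES 1 AND 2. Observe that
$$\frac{8\beta}{4\beta+1}>\frac{2\alpha}{2\alpha+1}\iff\beta>\frac\alpha{4\alpha+4},\qquad\quad\frac{2\alpha\beta}{2\beta+1}>\frac{2\alpha}{2\alpha+1}\iff\beta>\frac1{2\alpha-1}.$$
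Part (i), and its analogue in (iii), now follow from Theorems 1 and 2, Lemma B1 and (B.4).

For part (ii), use Lemma A4 when $\beta\le\alpha/(4\alpha+4)$ and Lemma A5 when $\beta\le1/(2\alpha-1)$. In each case the bound has the oracle exponent at equality, with a constant that grows with $L$. Under strict inequality the exponent is smaller.

For the negative statement in (iii), note that $\beta^*(\alpha)=1/(2\alpha-1)$ when $\alpha\le2$. In Lemma A5 take $f_0$ with unit variance. Then every $f_t$, with $\sigma\equiv1$, satisfies Assumption B and lies in $\mathcal S(\alpha,Q)$ for large $Q$ and $M$.

The analytic class lies in a Sobolev ball of order $4$. For $\beta\ge1/4$ the bracket in Theorem 1 is then $o(\ell/n)$. In (B.1) take $\lambda=1$ up to the first block endpoint beyond $\ell/(2\gamma)$, and $\lambda=0$ afterwards. This gives $\mathcal W_n(f)\le(1+o(1))\ell/(2\pi\gamma n)$. For $\beta<1/4$, the normal densities of Lemma A4 lie in the analytic class when $\sigma_0$ is large. □

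## APPENDIX B: THE PINSKER ORACLE

Divide $[0,\infty)$ into consecutive intervals $A_j$ of lengths $|A_j|=j^2$, and put $t_j:=\ln^{-2}(2+j)$. Let $K$ be the smallest integer with $\sum_{j\le K}|A_j|\ge n^{1/2}$. For a sample of size $N$ with empirical characteristic function $\bar h$, set
$$\hat x_j:=\frac N{|A_j|}\int_{A_j}|\bar h|^2dv-1,\qquad\hat\mu_j:=\frac{\hat x_j}{1+\hat x_j}I(\hat x_j>t_j).$$
The EP estimate is
$$\tilde g(u):=\pi^{-1}\sum_{j\le K}\hat\mu_j\int_{A_j}\operatorname{Re}\big(\bar h(v)e^{-ivu}\big)dv .$$
This is the estimate of [4] with a larger cutoff, which allows $\alpha<2$.

For a density $g$ with characteristic function $h_g$, define
$$\mathcal W_N(g):=\min_\lambda\frac1\pi\int_0^\infty\big[\lambda^2/N+(1-\lambda)^2|h_g|^2\big]dv. \tag{B.1}$$
The minimum is over functions $\lambda$ with values in $[0,1]$ that are constant on each block and vanish beyond $A_K$. It is attained at $\mu_j:=x_j/(1+x_j)$, where $x_j:=N|A_j|^{-1}\int_{A_j}|h_g|^2$. In particular, $\mathcal W_N(g)\ge(\pi N)^{-1}\sum_{j\le K}|A_j|\mu_j$.

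For $N\le n$, the definition gives
$$\begin{gathered}\mathcal W_N(f)\le\frac nN\mathcal W_n(f),\qquad\mathcal W_N^{1/2}(g)\le\mathcal W_N^{1/2}(f)+\|g-f\|,\\ \mathcal W_N(g)\le\mathcal W_N(f)\quad\text{if }|h_g|\le|h|.\end{gathered} \tag{B.2}$$
Since $0\le\hat\mu_j\le1$, any sample of size $N\ge n/2$ from $g$ also satisfies
$$\|\tilde g-g\|_E\le\|g\|+C. \tag{B.3}$$

Next take $\lambda=(1-(v_j/\omega)^\alpha)_+$ on the block with left endpoint $v_j$. For $f\in\mathcal S(\alpha,Q)$ and $\omega\asymp n^{1/(2\alpha+1)}$, the integral in (B.1) is then at most
$$Q\omega^{-2\alpha}+(1+o(1))\frac{2\alpha^2\omega}{\pi n(\alpha+1)(2\alpha+1)}.$$
Minimizing over $\omega$ yields
$$\sup_{f\in\mathcal S(\alpha,Q)}\mathcal W_n(f)\le(1+o(1))P(\alpha,Q)n^{-2\alpha/(2\alpha+1)}. \tag{B.4}$$

The following lemma is a two-sided form of Efromovich's oracle inequality [3, 4, 6], and its proof follows his.

LEMMA B1. *Let $\tilde g$ be based on $N\in[n/2,n]$ i.i.d. observations from a density $g\le C$. Then, for $b\ge2$,*
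$$\big|\,\|\tilde g-g\|_E-\mathcal W_N^{1/2}(g)\big|\le C\,\mathcal W_N^{1/2}(g)/\ln b+C(b/n)^{1/2}.$$

PROOF. Let $g^\circ$ be the linear estimate with weights $\mu_j$. Its MISE differs from $\mathcal W_N(g)$ by at most $\|g\|^2/N$. It remains to bound
$$E\|\tilde g-g^\circ\|^2=(\pi N)^{-1}\sum_{j\le K}|A_j|\,E\big[(\hat\mu_j-\mu_j)^2(1+\hat x_j)\big].$$

Fix a block and drop its index. The statistic $\hat x/(N-1)$ is a U-statistic with mean $x/N\le1$ and kernel
$$\kappa(z,z'):=|A|^{-1}\int_A\cos v(z-z')\,dv .$$
Let $Z$ have density $g$, and put $\kappa_1(z):=E\kappa(z,Z)$. The Plancherel and Cauchy–Schwarz inequalities give
$$|\kappa|\le1,\qquad E\kappa^2(z,Z)\le\frac C{|A|},\qquad\kappa_1^2\le\frac xN,\qquad E\kappa_1^2(Z)\le\frac{Cx}{N|A|}.$$

Apply Rosenthal's inequality to the linear part of the U-statistic. For the degenerate part $\tilde\kappa$ use its analogue [8],
$$E\Big(\sum_{l\ne l'}\tilde\kappa(Z_l,Z_{l'})\Big)^4\le C\big[N^4(E\tilde\kappa^2)^2+N^3E\big(E(\tilde\kappa^2|Z_1)\big)^2+N^2E\tilde\kappa^4\big].$$
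Since $|A|\le N$, we obtain
$$E(\hat x-x)^4\le C(1+x)^2/|A|^2 .$$

On $\{\hat x>t\}$, the quantity $(\hat\mu-\mu)^2(1+\hat x)$ is at most $(\hat x-x)^2/(1+x)^2$. If $x\ge t/2$, its expectation is at most $C/(|A|(1+x))\le C\mu/(|A|t)$. If $x<t/2$, then $\hat x-x>t/2$ on this event, and the fourth moment gives the bound $C/(|A|t)^2$.

On $\{\hat x\le t\}$ the quantity is at most $2\mu^2$. If $x\le2t$, this is at most $4t\mu$. If $x>2t$, Chebyshev's inequality bounds its expectation by $C\mu/(|A|t)$.

Therefore
$$E\|\tilde g-g^\circ\|^2\le\frac CN\sum_{j\le K}\Big[|A_j|\mu_j\Big(t_j+\frac1{|A_j|t_j}\Big)+\frac1{|A_j|t_j^2}\Big].$$
The series $\sum1/(|A_j|t_j^2)$ converges. Splitting the remaining sum at $j=b^{1/3}$ bounds the right side by $C\mathcal W_N(g)/\ln^2b+Cb/n$. The triangle inequality finishes the proof. □

The lemma holds for any smaller cutoff, and reducing the cutoff can only increase $\mathcal W_n$. Hence Theorems 1 and 2 remain true when the oracle uses the cutoff $n^{1/5}b_n$ of [4].
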